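\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Radial NLS on the ball: exact rates and supercubic powers]{Almost sure global well posedness for the radial nonlinear Schr\"odinger equation on the unit ball: exact rates and supercubic powers}
\author{Claude}
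\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial defocusing NLS with nonlinearity $|u|^\alpha u$ on the unit ball of $\R^d$, with data distributed according to the Gibbs measure. On the disc, for every real $\alpha>0$, we show that the solutions of the truncated equations converge almost surely in $H^\beta$ at the exact rate $N^{\beta-1/2}$, and that the limit is unique in an explicit class. The same holds for $d\ge3$ and $\alpha<\frac2{d-2}$.

We then go past this threshold, which for $d=3$ is the cubic equation, and construct a global flow preserving the Gibbs measure on the three-dimensional ball for all $\alpha<\frac94$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the global dynamics of radial solutions to
\begin{equation}\label{nls}
iu_t+\Delta u-|u|^\alpha u=0,\qquad u|_{t=0}=\phi,
\end{equation}
on the unit ball $B_d\subset\R^d$, $d\ge2$, with Dirichlet boundary conditions and a real power $\alpha>0$. We normalize Lebesgue measure so that its radial part is $r^{d-1}dr$. Let $(e_n)$ be the orthonormal radial eigenfunctions of $-\Delta$, with eigenvalues $z_n^2$, and let $H^\beta$ be the associated Sobolev scale. A \emph{solution} is a function $u\in C_tL^2_x$, with $|u|^{\alpha+1}$ integrable over bounded time intervals, whose coefficients in this basis satisfy the Duhamel formula.

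Let $(g_n)$ be independent complex Gaussians with $\E|g_n|^2=1$, and let $\mu_F$ be the law of
\[
\phi=\sum_{n\ge1}\frac{g_n}{z_n}e_n .
\]
Multiplying $\phi$ by a constant amounts to placing a positive constant in front of the nonlinearity, which affects nothing below. Almost surely $\phi\in H^\beta$ exactly when $\beta<\frac12$. For $\alpha<\frac4{d-2}$ the Gibbs measure
\[
d\mu_G=Z^{-1}\exp\Big(-\frac2{\alpha+2}\int_{B_d}|\phi|^{\alpha+2}\Big)d\mu_F
\]
is equivalent to $\mu_F$. Following Bourgain \cite{B}, one approaches \eqref{nls} through the truncated equations
\begin{equation}\label{trunc}
i\partial_tu_N+\Delta u_N-P_N(|u_N|^\alpha u_N)=0,\qquad u_N|_{t=0}=P_N\phi,
\end{equation}
where $P_N$ projects onto $e_1,\dots,e_N$. These have global solutions and invariant Gibbs measures.

On the disc, Tzvetkov \cite{T1,T2} constructed the Gibbs dynamics for subquintic nonlinearities. Bourgain and Bulut \cite{BB1} proved that $u_N$ converges almost surely for all $\alpha\in2\mathbb N$. They remarked that their method extends to real $\alpha\ge2$, and to the smoothed nonlinearity $(1+|u|^2)^{\alpha/2}u$ on $B_d$ when $\alpha<\frac2{d-2}$. Forlano and Wang \cite{FW} obtained the flow property on the disc for $\alpha\in2\mathbb N$.

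The borderline case $d=3$, $\alpha=2$ was settled in \cite{BB2}. For that cubic equation, Burq, Camps, Sun and Tzvetkov \cite{BCST} recently constructed local solutions for somewhat rougher Gaussian data. We know of no earlier convergence result with $\alpha>\frac2{d-2}$.

\subsection{Main results}

Our first theorem covers all powers on the disc and determines the rate of convergence.

\begin{theorem}\label{thm1}
Let $d=2$ and $\alpha>0$, or $d\ge3$ and $0<\alpha<\frac2{d-2}$. For $\mu_F$-almost every $\phi$ there is a global solution $u$ of \eqref{nls} such that, for all $T>0$ and $0\le\beta<\frac12$,
\begin{equation}\label{rate}
C^{-1}N^{\beta-\frac12}\le\|u-u_N\|_{C([-T,T];H^\beta)}\le CN^{\beta-\frac12},\qquad N\ge1,
\end{equation}
with $C=C(\phi,T,\beta)$. Moreover $u$ satisfies
\begin{equation}\label{class}
\int_0^1r^{-\frac{\alpha(d-2)}2}\sup_{|t|\le T}\big(1+r^{\frac{d-2}2}|u(t,r)|\big)^{\alpha+1}dr<\infty,
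\end{equation}
and it is the only radial solution on $[-T,T]$ with data $\phi$ that does so.
\end{theorem}

Our second theorem passes the cubic power in three dimensions.

\begin{theorem}\label{thm2}
Let $d=3$ and $2\le\alpha<\frac94$. For $\mu_F$-almost every $\phi$ there is a global solution $u$ of \eqref{nls} such that, for all $T>0$ and $\beta<\frac12$, $u_N\to u$ in $C([-T,T];H^\beta)$. The convergence holds in probability as $N\to\infty$, and almost surely, at a polynomial rate, along $N=2^k$.
\end{theorem}

\begin{corollary}\label{cor}
In both theorems the maps $\mathcal T_t:\phi\mapsto u(t)$ preserve $\mu_G$, and for all $t,t'\in\R$ one has $\mathcal T_{t+t'}=\mathcal T_t\circ\mathcal T_{t'}$ almost surely.
\end{corollary}

We do not reach the whole range $\alpha<\frac4{d-2}$ when $d\geq 3$, and we do not expect $\frac94$ to be optimal; see Remark \ref{rem}.

Near the origin the potential $|u|^\alpha$ has size $r^{-\alpha(d-2)/2}$. Theorem \ref{thm1} covers the case in which this is integrable in $dr$. Its proof rests on an $L^\infty_rL^2_t$ estimate, a variant of \cite[Lemma 2.4(i)]{BB2}. Theorem \ref{thm2} needs three further ingredients.
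\begin{itemize}
\item[(i)] At each radius, the linearized nonlinearity is the sum of its mean, a resonant operator of rank one, and a small remainder (Proposition \ref{propX}). We bound the remainder by comparing $u_N$ with a Gaussian process on short time intervals. A matrix Poincar\'e inequality replaces multilinear expansions, which are not available for these powers.
\item[(ii)] The rank one operator is large, but it only sees the variation of the actions $|\hat u(n)|^2$. We control this variation by pairing with time increments of the solution, which nearly solve the linearized equation (Propositions \ref{propD} and \ref{proplin}).
\item[(iii)] We switch on the nonlinearity near the origin in very small steps, through equations that all have invariant measures. This reduces convergence to estimates on the linearized equation.
\end{itemize}

Several ideas are taken from earlier work. The use of invariance for a priori bounds, and the transfer of such bounds between nearby solutions, come from \cite{BB1}. Absorbing the mean into the frequencies, and exploiting the slow variation of the actions, appear for the cubic equation in \cite{BCST}. Random operator bounds in this subject were developed systematically in \cite{DNY}; see \cite{OT} for references to proofs by the noncommutative Khintchine inequality.

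\subsection*{Outline of the paper}
Section 2 collects notation and deterministic tools, and Section 3 the consequences of invariance. Theorem \ref{thm1} is proved in Section 4. Section 5 contains the estimates on the nonlinearity in three dimensions, and Section 6 the proof of Theorem \ref{thm2}. In Section 7 we check that the limits are solutions and prove Corollary \ref{cor}.

\section{Preliminaries}

\subsection{Notation}
We replace $u$ by $v=r^{(d-1)/2}u\in L^2(0,1)$, and likewise for $\phi$. We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and $(f,g)=\re\int f\bar g\,dr$. Let $\psi_n=r^{(d-1)/2}e_n$, $A\psi_n=z_n^2\psi_n$ and $P_{>M}=1-P_M$. Coefficients in the basis $(\psi_n)$ are denoted $v_n$. The Bessel asymptotics give
\[
z_n=\pi\big(n+\tfrac{d-3}4\big)+O(\tfrac1n),\qquad|\psi_n(r)|\lesssim\min(1,nr)^{\frac{d-1}2}.
\]
For $d=3$ we have $z_n=\pi n$ and $\psi_n=\sqrt2\sin\pi nr$. Put
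\[
U=r^{-1/2}v,\quad q(r)=r^{-\frac{\alpha(d-2)}2},\quad F(z)=|z|^\alpha z,\quad\F(v)=r^{1/2}qF(U).
\]
Then \eqref{trunc} reads $iv_t=Av+P_N\F(v)$, and $q\le r^{-9/8}$ in both theorems. We also set
\[
\Psi_r=\sum_{n\le N}\psi_n(r)\psi_n,\qquad M_r\psi_n=\psi_n(r)^2\psi_n,
\]
so that $P_Nf=\int_0^1f(r)\Psi_r\,dr$.

Fix $I=[-T,T]$ with $T\ge1$. Constants may depend on $d,\alpha,T$. The Fourier transform in time is $\hat f(\sigma)=\int fe^{i\sigma t}dt$. An exponent $a\pm$ stands for $a\pm C\eps$, where $C$ is absolute and $\eps>0$ is as small as we wish.

For a random variable $Y$ we write $Y\prec B$ if $\|Y\|_{L^p}\le C_pB$ for every $p<\infty$, uniformly in all parameters other than $\eps$. Such bounds can be multiplied (H\"older) and integrated (Minkowski). Kolmogorov's continuity theorem gives the following rule for continuous processes with values in a Banach space. If $B\le B'$, then
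\begin{equation}\label{sup}
Y(t)\prec B,\quad Y(t)-Y(t')\prec B'|t-t'|^{1/4}\quad\Longrightarrow\quad\sup_{I}|Y|\prec B^{1-\eps}B'^{\eps}.
\end{equation}

The indices $j,k,l$ range over $\mathbb Z\setminus\{0\}$, with $g_{-l}=\bar g_l$, $\psi_{-l}=\psi_l$, $z_{-l}=z_l$ and $\partial_l=\partial/\partial g_l$. For $2\le p<\infty$ we have the Gaussian Poincar\'e inequality
\begin{equation}\label{G1}
\|f-\E f\|_{L^p}\lesssim_p\Big\|\Big(\sum_l|\partial_lf|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
If $B(g)$ is a $C^1$ function with values in complex symmetric $D\times D$ matrices, and $B$ and its gradient grow polynomially, then
\begin{equation}\label{G2}
\big\|\,\|B-\E B\|_{\rm op}\big\|_{L^p}\lesssim_p\sqrt{\log 2D}\,\Big\|\sup_{|f|=1}\Big(\sum_l|(\partial_lB)f|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
Indeed, the Maurey--Pisier inequality \cite[Theorem 2.2]{P} replaces $B-\E B$ by $\frac\pi2\sum g_l'\partial_lB$, with $g'$ an independent copy of $g$. One then applies the noncommutative Khintchine inequality \cite{LP} in $g'$. See also \cite{HT}.

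\subsection{Arithmetic estimates}
We use frequencies $\omega_n=z_n^2+\theta_n$ and $\omega_{-n}=-\omega_n$, and write $\omega$ for the corresponding diagonal operator. In Section 4, $\theta=0$. In Sections 5 and 6, $d=3$ and $\theta$ satisfies
\begin{equation}\label{theta}
0\le\theta_n\lesssim n^{1/8},\qquad|\theta_n-\theta_{n'}|\lesssim|n-n'|^{1/8}.
\end{equation}
In both cases $\jb{\omega_n-\omega_{n'}}\gtrsim|n^2-n'^2|$. Let $n(\sigma)\geq1$ be an index minimizing $|\sigma-\omega_n|$.

\begin{lemma}\label{lemsum}
For $\frac14<b<\frac12$, $\sigma\in\R$ and $0<r\le1$,
\[
\sum_{n\ne n(\sigma)}\min(1,nr)\jb{\sigma-\omega_n}^{-2b}\lesssim\min(r,\jb\sigma^{-1/2})^{4b-1}.
\]
\end{lemma}

\begin{proof}
If $\sigma<0$, use $\jb{\sigma-\omega_n}\gtrsim|\sigma|+n^2$. If $\sigma\ge0$, then $n_0=n(\sigma)\sim\jb\sigma^{1/2}$ and $\jb{\sigma-\omega_n}\gtrsim|n^2-n_0^2|$. The terms $n\le2n_0$ contribute $\min(1,n_0r)n_0^{1-4b}$, and the others $\sum_{n>2n_0}\min(1,nr)n^{-4b}$. Both are acceptable since $0<4b-1<1$.
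\end{proof}

\begin{lemma}\label{lemcount}
Let $d=3$, and let $H\in L^2(\R)$ be supported in an interval of length $\tau\le1$. Then
\begin{align}
\sum_j|\hat H(\omega_j)|^2&\lesssim\tau^{1/2}\|H\|_{L^2}^2,\label{c1}\\
\sum_j\psi_j(r)^2|\hat H(\omega_j)|^2&\lesssim\tau\|H\|_{L^2}^2\qquad\text{if }r\le\tau,\label{c2}\\
\sum_{|l|\le K}\sum_{j\ne-l}|\hat H(\omega_j+\omega_l)|^2&\lesssim K^\eps(1+\tau K^{1/8})\|H\|_{L^2}^2.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Cut $\R$ into cells of length $1/\tau$. By the Plancherel--P\'olya inequality, the suprema of $|\hat H|^2$ over the cells have sum $\lesssim\tau\|H\|_{L^2}^2$. So it suffices to count the terms in one cell. If $j_0$ is the largest $|j|$ with $\omega_j$ in the cell, there are $\lesssim\min(j_0,1+(\tau j_0)^{-1})$ such $j$. This gives \eqref{c1} and \eqref{c2}.

For \eqref{c3}, fix the signs of $j$ and $l$. The admissible $j$ differ by $O(K+\tau^{-1/2})$. By \eqref{theta}, the integer $\nu=j|j|+l|l|$ therefore takes $O(\tau^{-1}+K^{1/8})$ values, and $\nu\ne0$ because $j\ne-l$. If $|\nu|\le CK^4$, the divisor bound in $\mathbb Z$ or $\mathbb Z[i]$ leaves $O(K^\eps)$ pairs. Otherwise $j^2$ lies within $K^2$ of $|\nu|$, which leaves $O(1)$ pairs.
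\end{proof}

\subsection{The spaces $X^b$}
We only need Fourier restriction spaces at the level of $L^2$:
\[
\|w\|_b^2=\sum_n\int\jb{\sigma-\omega_n}^{2b}|\hat w_n(\sigma)|^2d\sigma.
\]
We call $|\sigma-\omega_n|$ the modulation. For $|b|<\frac12$, multiplication by a smooth cutoff in time, or by the indicator of any interval, is uniformly bounded on $X^b$.

\begin{lemma}\label{lemX}
Let $\frac14<b<\frac12$. Uniformly in $r$,
\begin{equation}\label{trace}
\|w(\cdot,r)\|_{L^2_t}\lesssim\|w\|_b,\qquad\|H\Psi_r\|_{-b}\lesssim\|H\|_{L^2_t},\qquad\|f\|_{-b}\lesssim\|f\|_{L^1_rL^2_t}.
\end{equation}
The first two bounds gain a factor $r^{2b-1/2}$ when restricted to modulations larger than $1/r$. If $iw_t=\omega w+f$ on an interval $J\ni t_0$ with $|J|\le1$, then
\begin{equation}\label{local}
\sup_J\|w\|+|J|^{b-\frac12}\|\one_Jw\|_b\lesssim\|w(t_0)\|+\|\one_Jf\|_{-b}.
\end{equation}
\end{lemma}

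\begin{proof}
By Plancherel and Cauchy--Schwarz, $\|w(\cdot,r)\|^2_{L^2_t}$ is at most $\|w\|_b^2$ times $\sup_\sigma\sum_n\psi_n(r)^2\jb{\sigma-\omega_n}^{-2b}$. By Lemma \ref{lemsum} the supremum is $O(1)$, and it is $O(r^{4b-1})$ if only modulations larger than $1/r$ occur. The other bounds in \eqref{trace} follow by duality.

Let $W=e^{it\omega}w$. Indicators of subintervals of $J$ are bounded in $H^b(\R)$, so $S=\sup_J\|W\|$ is bounded by the right side of \eqref{local}. Integration by parts gives
\[
\|\widehat{\one_JW}(\xi)\|\le\min\big(|J|S,\ |\xi|^{-1}(\|\widehat{\one_JW'}(\xi)\|+2S)\big).
\]
Use the first bound for $|\xi|\le|J|^{-1}$ and the second otherwise.
\end{proof}

\section{Probabilistic estimates}

Let $G(z)=\frac2{\alpha+2}|z|^{\alpha+2}$, so that $F=\bar\partial G$. In the setting of Theorem \ref{thm2}, let $\nu_r^2=r^{-1}\sum_{n\le N}\psi_n(r)^2z_n^{-2}\lesssim1$ be the variance of $r^{-1/2}P_N\phi(r)$, and put
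\begin{gather*}
c_1(r)=\E\,\partial\bar\partial G(\nu_rg_1)=C\nu_r^\alpha,\qquad c_3(r)=\E\,\partial^2\bar\partial^2G(\nu_rg_1)=C'\nu_r^{\alpha-2},\\
\theta^\kappa_n=\int_0^\kappa qc_1\psi_n^2\,dr,\qquad\theta_n=\theta^1_n.
\end{gather*}
Both $c_1$ and $c_3$ are real and bounded. The bounds \eqref{theta} follow from $q\le r^{-9/8}$ and $|\psi_n^2-\psi_{n'}^2|\lesssim\min(1,|n-n'|r)$. For $0\le\kappa\le1$ consider
\begin{equation}\label{Ek}
iv_t=Av+\theta^\kappa v+P_N(\one_{r>\kappa}\F(v)),\qquad v(0)=P_N\phi.
\end{equation}
The case $\kappa=0$ is \eqref{trunc}, and it is the only case used for Theorem \ref{thm1}.

Equation \eqref{Ek} conserves $\|v\|$ and is Hamiltonian. By Liouville's theorem it preserves the law of $P_N\phi$ under the probability measure
\[
d\mu_G^{(N,\kappa)}\propto e^{-\mathcal P_{N,\kappa}}d\mu_F,\qquad\mathcal P_{N,\kappa}=\sum_{n\le N}\theta_n^\kappa|\phi_n|^2+\int_\kappa^1rq\,G(r^{-1/2}P_N\phi)\,dr.
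\]
The martingale $P_N\phi$ is bounded in $L^{\alpha+2}(\mu_F;L^{\alpha+2}(B_d))$. By Doob's inequality and \eqref{theta}, $\mathcal P^*=\sup_{N,\kappa}\mathcal P_{N,\kappa}$ is almost surely finite. Hence, for every $L$,
\begin{equation}\label{meas}
\mu_G^{(N,\kappa)}\le C\mu_F,\qquad\mathbb P_L:=\one_{\{\mathcal P^*\le L\}}\mu_F\le e^L\mu_G^{(N,\kappa)}.
\end{equation}
For functions of a solution $v$ of \eqref{Ek}, the notation $\prec$ refers to $\mu_G^{(N,\kappa)}$. By invariance and \eqref{meas}, a function of $v(t)$ at one time obeys every bound that it obeys for the Gaussian $P_N\phi$. To prove an almost sure statement it suffices to work with $\mathbb P_L$ for fixed $L$.

Define
\[
\Lambda(v)=1+\sup_{t\in I,\,r}|U(t,r)|+\sup_{M\ge0}\,(1+M)^{1/2}\sup_{t\in I,\,r}|P_{>M}v(t,r)|.
\]

\begin{lemma}\label{lemprob}
Let $v$ solve \eqref{Ek}, and let $|s|\le1$. Then $U(t,r)\prec r^{0-}$, and $U(t,r)\prec1$ if $d\ge3$. Moreover
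\begin{gather}
P_{>M}v(t,r)\prec M^{-1/2},\qquad v(t+s,r)-v(t,r)\prec|s|^{1/4},\label{holder}\\
\|v(t+s)-e^{-isA}v(t)\|\prec|s|^{1/2},\label{duh}
\end{gather}
and $\Lambda(v)\prec N^{\eps'}$ for every $\eps'>0$.
\end{lemma}

\begin{proof}
The bounds at one time follow by computing Gaussian variances. They imply that $f=iv_t-Av$ has coefficients $f_n\prec1$, since $r^{1/2}q\le r^{-5/8}$. Thus $\partial_tP_Mv(t,r)\prec M^{3/2}$, and $M\sim|s|^{-1/2}$ gives \eqref{holder}. Likewise the left side of \eqref{duh} is $\prec|s|M^{1/2}+M^{-1/2}$, and we take $M\sim|s|^{-1}$.

Each quantity in $\Lambda$ is $\prec\log2N$ at a fixed point $(t,r,M)$. It is also H\"older continuous of order $\frac12$ in $(t,r)$, with constant $\prec N^C$. Take the maximum over a net of $N^{C'}$ points and use a large moment.
\end{proof}

By \eqref{sup}, the supremum over $I$ of each quantity in \eqref{holder} obeys the same bound with $\frac12$ and $\frac14$ replaced by $\frac12-$ and $\frac14-$. Also $\sup_I|U(\cdot,r)|\prec r^{0-}$.

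Finally, let $v,v'$ satisfy $\Lambda(v),\Lambda(v')\le\Lambda$. Splitting at a frequency $M$, using $|P_Mw|\lesssim M^{1/2}\|w\|$ and optimizing in $M$, we get
\begin{equation}\label{interp}
\|v(t)-v'(t)\|_{L^\infty_r}\lesssim\Lambda\|v(t)-v'(t)\|^{1/2},\qquad t\in I.
\end{equation}

\section{Proof of Theorem \ref{thm1}: the exact rate of convergence}

In this section $\omega=A$, $b=\frac38$, and $q\le r^{-1+\eta}$ for some $\eta>0$. We write $v_N$ for the solution of \eqref{Ek} with $\kappa=0$. Put
\[
\K(v;J)=\int_0^1q\sup_{J}(1+|U|)^{\alpha+1}dr,\qquad\|\phi\|_*=\sup_{M\ge0}(1+M)^{1/2}\|P_{>M}\phi\|.
\]
Then $\K(v_N;I)\prec1$, and $\|\phi\|_*<\infty$ almost surely. For every $\alpha>0$,
\begin{equation}\label{lip}
|\F(v)-\F(v')|\lesssim q\,(|U|^\alpha+|U'|^\alpha)|v-v'|.
\end{equation}

\begin{lemma}\label{lemlin}
Let $J\ni0$ be an interval of length $\lesssim1$, and let $P$ be $P_N$ or the identity. Suppose $iw_t=Aw+Pf$ on $J$, where $f\in L^1_rL^2_t$ and $|f|\le a(r)(|w|+|y|)$ with $\|a\|_{L^1}\le R$, $R\ge1$. Then
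\[
\sup_J\|w\|+\|\one_Jw\|_b\le e^{CR^8}\big(\|w(0)\|+\|y\|_{L^\infty_rL^2(J)}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemX}, $\one_Jw\in X^b$. On a subinterval $J'$, the right side of \eqref{local} is $\lesssim\|w(t_0)\|+R\|\one_{J'}w\|_b+R\|y\|_{L^\infty_rL^2(J)}$. The middle term is absorbed if $|J'|=cR^{-8}$. Now iterate.
\end{proof}

\begin{proposition}\label{proprate}
Let $N\le N'$, let $0\in J\subset I$ be an interval, and let $R\ge1$. Suppose that $\K(v_N;J)\le R$ and $\K(v_{N'};[-T-2,T+2])\le R$. Then
\[
\sup_J\|v_{N'}-v_N\|\le BN^{-1/2},\qquad B=e^{CR^8}(1+\|\phi\|_*).
\]
\end{proposition}

\begin{proof}
Write $v=v_{N'}$ and $\Delta_sv=v(\cdot+s)-v$ for $0<s\le1$. By Lemma \ref{lemX},
\begin{equation}\label{duh2}
\|v(t+s)-e^{-isA}v(t)\|\lesssim Rs^{1/2},\qquad t\in I.
\end{equation}
In particular $\|\Delta_sv(0)\|\lesssim(R+\|\phi\|_*)s^{1/4}$. Now $\Delta_sv$ is a difference of two solutions, so \eqref{lip} and Lemma \ref{lemlin} apply to it. Let $\chi$ be a smooth cutoff, equal to $1$ on $I$ and supported in $[-T-1,T+1]$. We obtain
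\[
\sup_I\|\Delta_sv\|+\|\Delta_s(\chi v)\|_b\lesssim Bs^{1/4}.
\]
The equation and \eqref{trace} also give $\|\chi v\|_{1-b}\lesssim B$.

Consider the frequencies $K\le n<2K$, and take $s=cK^{-2}$ with $c$ small. Then $|e^{-is\sigma}-1|\gtrsim1$ whenever $|\sigma-z_n^2|\le z_n^2/2$. For the remaining $\sigma$ we have $\jb{\sigma-z_n^2}^b\lesssim K^{-1/2}\jb{\sigma-z_n^2}^{1-b}$. So this block of $\chi v$ has $X^b$ norm $\lesssim BK^{-1/2}$. By \eqref{duh2}, the same block of $v(t)$ has $L^2$ norm $\lesssim BK^{-1/2}$. Summing over dyadic $K$ and using \eqref{trace},
\[
\sup_I\|P_{>N}v\|+\|P_{>N}v\|_{L^\infty_rL^2(I)}\lesssim BN^{-1/2}.
\]
It remains to apply Lemma \ref{lemlin} to $w=P_Nv-v_N$, with $y=P_{>N}v$ and $w(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Borel--Cantelli, almost surely $\Lambda(v_N)=N^{o(1)}$ for all $N$, and $\K(v_N;[-T-2,T+2])\le(\log N)^{1/9}$ for large dyadic $N$. Proposition \ref{proprate} gives $\sup_I\|v_{2N}-v_N\|\le N^{-1/2+o(1)}$ for dyadic $N$.

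If $\sup_J\|v-v'\|\le\delta$, then \eqref{interp} gives $|U-U'|\lesssim\Lambda\min(1,\delta/r)^{1/2}$ on $J$. Hence, for some $c>0$,
\begin{equation}\label{Kcont}
\big|\K(v;J)^{\frac1{\alpha+1}}-\K(v';J)^{\frac1{\alpha+1}}\big|\lesssim\Lambda\delta^c.
\end{equation}
It follows that $\K(v_N;I)$ is bounded along dyadic $N$. Since $T$ is arbitrary, $\K(v_N;[-T-2,T+2])\le R(\phi)$ along dyadic $N$ as well.

Now let $N$ be any large integer, and let $N'\in[N,2N]$ be dyadic. As long as $\|v_N-v_{N'}\|\le N^{-1/4}$ on $J=[-t,t]$, \eqref{Kcont} gives $\K(v_N;J)\lesssim R(\phi)$. Proposition \ref{proprate} then improves the bound to $C(\phi)N^{-1/2}$. By continuity in $t$ this holds on $I$. In particular
\[
\sup_I\|v_{N'}-v_N\|_{H^\beta}\le C(\phi)N^{\beta-1/2},
\]
and the same is true for consecutive dyadic indices. Summation gives a limit $v$ and the upper bound in \eqref{rate}. The lower bound holds already at $t=0$, by the law of large numbers.

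By \eqref{interp}, $v_N\to v$ uniformly. Fatou's lemma gives $\K(v;I)<\infty$, which is \eqref{class}. That $v$ is a solution is checked in Section 7. Uniqueness follows from \eqref{lip} and Lemma \ref{lemlin} with $y=0$.
\end{proof}

\section{Estimates on the nonlinearity in three dimensions}

From now on $d=3$, $2\le\alpha<\frac94$ and $b=\frac12-\eps$. Thus $q=r^{-9/8+\eta}$ with $\eta>0$. We have $G\in C^4$ and $|D^kG(z)|\lesssim|z|^{\alpha+2-k}$ for $k\le5$, while $D^5G=0$ if $\alpha=2$. Throughout this section $v$ solves \eqref{Ek}. Note that $\sup_I\|M_rv\|\prec r^{\frac12-}$ by \eqref{sup}.

\subsection{Comparison with the linear flow}
Let $J=[t_0+\tau,t_0+2\tau]$ and $J^*=[t_0,t_0+3\tau]$, with $\tau\le1$. Put $v^{\lin}(t)=e^{-i(t-t_0)\omega}v(t_0)$. Since $v^\lin$ is a function of $v(t_0)$, it obeys all bounds valid for the Gaussian process $e^{-it\omega}P_N\phi$.

\begin{lemma}\label{lemB}
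Let $y=v-v^\lin$. Then
\begin{equation}\label{B1}
\|y(\cdot,r)\|_{L^2(J^*)}+\|M_ry\|_{L^2(J^*;L^2)}\prec\tau^{1/2}(\tau r^{3/8}+r^{1-}).
\end{equation}
If $s=h^2\le\tau$ and $h\le r$, then
\begin{equation}\label{B2}
\|y(\cdot\pm s,r)-y(\cdot,r)\|_{L^2(J)}\prec\tau^{1/2}(\tau h^{3/8}+h^{1-}).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=r$ for \eqref{B1} and $m=h$ for \eqref{B2}. The function $y$ is the Duhamel integral, for the frequencies $\omega_n$, of $P_N(\one_{r>\kappa}\F(v))-(\theta-\theta^\kappa)v$.

For the second term, the integrand is a multiplier applied to $v(t')$. In each of the three norms it is $\prec(\sum_n\min(1,nm)^2n^{-7/4})^{1/2}\lesssim m^{3/8}$. So this term contributes $\tau m^{3/8}$ at each time. In \eqref{B2} the upper limits of integration differ by $s$, which adds a term $\prec s\le h$.

Let $H_x=\one_{J^*}F(U(\cdot,x))$. On $J^*$, the first term is obtained by convolving with the kernels $\one_{[0,3\tau]}e^{-i\omega_nt}$. At the radius $r$, the Fourier transform of this convolution is
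\[
\lesssim\int_0^1\sum_n|\psi_n(r)\psi_n(x)|\min(\tau,\jb{\sigma-\omega_n}^{-1})\,|\hat H_x(\sigma)|\,x^{-5/8}dx.
\]
The same expression bounds the $L^2$ norm after applying $M_r$, because $\ell^1\subset\ell^2$. With $K=\jb\sigma^{1/2}$, the increment in \eqref{B2} gains a factor $\min(1,Kh)^2$. Separate the term $n=n(\sigma)$ and use Lemma \ref{lemsum}. In all cases the sum over $n$ is
\[
\lesssim\tau\min(1,Km)\min(1,Kx)+m^{1-}.
\]
The term $m^{1-}$ is acceptable, since $\|H_x\|_{L^2}\prec\tau^{1/2}$.

For the other term, apply \eqref{holder} with an increment $cK^{-2}$. It shows that the part of $H_x$ with $\jb\sigma^{1/2}\sim K$ has $L^2$ norm $\prec\tau^{1/2}\min(1,(Kx)^{-1/2})+K^{-1}$, where $K^{-1}$ comes from the endpoints of $J^*$. Integrating in $x$ and summing over dyadic $K$ gives
\[
\tau\sum_K\min(1,Km)\big(\tau^{1/2}K^{-3/8}+K^{-1}\big)\lesssim\tau^{3/2}m^{3/8}+\tau m^{1-}.\qedhere
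\]
\end{proof}

\subsection{Averages of Gaussian processes}
Let $0<m\le r\le1$ and $\tau\le m^{1/8}$. Consider a process
\[
Y(t)=\sum_{|l|\le N}a_lg_le^{-i\omega_lt},\qquad a_{-l}=\bar a_l,
\]
with values in a real vector space of fixed dimension. Assume that
\begin{equation}\label{coef}
\sum_l|a_l|^2\lesssim1,\qquad|a_l|^2\lesssim r\min(1,(ml)^{-2}).
\end{equation}
Then $\sup_I|Y|\prec m^{0-}$ by \eqref{sup}. Summing \eqref{c3} over dyadic blocks gives
\begin{equation}\label{c4}
\sum_l\sum_{j\ne-l}|a_l|^2|\hat H(\omega_j+\omega_l)|^2\lesssim m^{0-}r\|H\|_{L^2}^2
\end{equation}
for $H$ supported in an interval of length $\tau$. Below, $\zeta$ is a deterministic function with $|\zeta|\le1$, supported in such an interval $J$.

\begin{lemma}\label{lemvec}
Let $\Phi\in C^1\cap W^{2,2}_{\rm loc}$ satisfy $|\nabla\Phi(y)|\lesssim\jb y^C$ and
\begin{equation}\label{hyp}
\sum_i\Var(Y_i)\,\E|\nabla\partial_i\Phi(Y)|^2\lesssim1.
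\end{equation}
Put $\Phi^\perp=\Phi(Y)-\E\Phi(Y)-\E[\nabla\Phi(Y)]\cdot Y$ and $Z_j=\int\zeta\Phi^\perp e^{-i\omega_jt}dt$. Then
\[
\|Z\|_{\ell^2}\prec m^{0-}(r\tau)^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $\E Z_j=0$ and $\partial_lZ_j=a_l\cdot\hat H(-\omega_j-\omega_l)$, where $H=\zeta(\nabla\Phi(Y)-\E\nabla\Phi(Y))$. Apply \eqref{G1} with $p=2$. The terms $j\ne-l$ contribute $m^{0-}r\tau$ to $\E\|Z\|^2_{\ell^2}$, by \eqref{c4}. The terms $j=-l$ contribute
\[
\lesssim\sum_i\Var(Y_i)\Var\Big(\int\zeta\,\partial_i\Phi(Y)\,dt\Big).
\]
By \eqref{G1} again, together with \eqref{c1} and \eqref{hyp}, this is $\lesssim r\tau$.

For higher moments apply \eqref{G1} to $\|Z\|_{\ell^2}$. Its gradient is bounded by the supremum, over unit vectors $f,f'\in\ell^2$, of
\[
\Big|\int H\cdot\Big(\sum_la_lf_le^{-i\omega_lt}\Big)\Big(\sum_jf_j'e^{-i\omega_jt}\Big)dt\Big|.
\]
By the dual of \eqref{c1}, this is $\lesssim r^{1/2}\tau^{1/2}\sup_J|H|\prec m^{0-}(r\tau)^{1/2}$.
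\end{proof}

\subsection{The linearized nonlinearity}
On the range of $P_N$ define real-linear operators, depending on $t$, by
\begin{gather*}
S_rw=\frac{2c_3(r)}r(M_rv,w)\,M_rv,\\
X_rw=\big(DF(U(t,r))w(r)\big)\Psi_r-c_1(r)M_rw-S_rw.
\end{gather*}

\begin{proposition}\label{propX}
We have $\|\one_IX_r\one_I\|_{X^b\to X^{-b}}\prec r^{\frac3{16}-}$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth cutoff with $|\chi|\le1$ and $\chi=1$ on $I$. It suffices to bound $2\int\chi(X_rw,w')dt$ when $\|w\|_b=\|w'\|_b=1$.

Write $\psi_j=\psi_j(r)$, $\tilde w_n=e^{i\omega_nt}w_n$, $\tilde w_{-n}=\overline{\tilde w_n}$ and $u_j=r^{-1/2}\psi_j\tilde v_j$. A subscript $j$ on $G$ denotes $\partial$ if $j>0$ and $\bar\partial$ if $j<0$. Put $\Gamma_{jk}=G_{jk}(U)-c_1\one_{jk<0}$. Then the quantity to be bounded equals
\begin{equation}\label{form}
2c_1\re\int\chi\sum_{n\ne n'}\psi_n\psi_{n'}w_n\overline{w'_{n'}}\,dt+\int\chi\sum_{j,k}\mathcal B_{jk}\tilde w_j\tilde w'_k\,dt,
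\end{equation}
where
\[
\mathcal B_{jk}=\psi_j\psi_k\big[\Gamma_{jk}e^{-i(\omega_j+\omega_k)t}-c_3u_{-j}u_{-k}\big].
\]

\emph{Step 1: reduction to a finite matrix.} In the first term of \eqref{form}, absorb $\chi$ into $w$ and use Plancherel. At each $\sigma$, one of $n,n'$ differs from $n(\sigma)$. So Cauchy--Schwarz and Lemma \ref{lemsum} bound this term by $r^{\frac12-}$.

In the second term, $\sup|\chi\Gamma_{jk}|\prec r^{0-}$ and $\sup|\chi|\|S_r\|_{L^2\to L^2}\prec r^{0-}$. By Lemma \ref{lemX}, modulations of $w$ or $w'$ larger than $1/r$ contribute $\prec r^{\frac12-}$. We discard them.

Let $K=C_0r^{-3}$ with $C_0$ large, and consider the terms with $\max(|j|,|k|)>K$. Those containing $c_3$ contribute $\prec r^{-1}K^{-\frac12+}r^{\frac12-}\lesssim r^{1-}$. In the others, split $\chi\Gamma_{jk}$ smoothly at time frequency $4r^{-3}$. By \eqref{holder} and \eqref{sup}, the high part has supremum $\prec r^{-\frac12}r^{\frac34-}$, which is acceptable by \eqref{trace}. The low part only pairs $j$ with $k=-j$, because otherwise $|\omega_j+\omega_k|\gtrsim K$. For these diagonal terms the high part contributes nothing, so we may restore the full function $\chi\Gamma_{1,-1}$.

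Now expand $\tilde w,\tilde w'$ in Fourier integrals over $|\xi|\le1/r$ and use Cauchy--Schwarz. Since $\int_{|\xi|\le1/r}\jb\xi^{-2b}d\xi\lesssim r^{0-}$, it suffices to show that for each fixed $\xi$
\begin{equation}\label{goal}
\Big\|\int\chi e^{i\xi t}(\mathcal B_{jk})_{|j|,|k|\le K}\,dt\Big\|_{\rm op}+\Big|\int\chi e^{i\xi t}\Gamma_{1,-1}\,dt\Big|\prec r^{\frac3{16}-}.
\end{equation}
Split the integrals into $O(1/\tau)$ intervals $J$ of length $\tau=r^{5/8}$, and set $\zeta=\one_J\chi e^{i\xi t}$. We show that each interval contributes $\prec(r\tau)^{1/2}r^{0-}$. This proves \eqref{goal}, since $(r/\tau)^{1/2}=r^{3/16}$.

\emph{Step 2: replacing $v$ by $v^\lin$.} By \eqref{B1}, the change in $\Gamma_{jk}$ has $L^2(J)$ norm $\prec\tau^{1/2}r^{\frac12-}$. The entries $k=-j$, and the scalar term in \eqref{goal}, change by at most its $L^1(J)$ norm. The entries $k\ne-j$ are bounded in Hilbert--Schmidt norm by \eqref{c3}, as $\tau K^{1/8}\lesssim1$. The change in the term containing $c_3$ is
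\[
\lesssim r^{-1}\int_J\|M_ry\|\big(\|M_rv\|+\|M_rv^\lin\|\big)dt\prec\tau r^{\frac12-}.
\]

\emph{Step 3: the Gaussian estimate.} We may now take $u_l=a_lg_l$, with $a_l=r^{-1/2}\psi_l/z_l$, and $U=\sum_{l>0}u_le^{-i\omega_lt}$. Then \eqref{coef} holds with $m=r$. The scalar term in \eqref{goal} has mean zero, and is handled by \eqref{G1} and \eqref{c1}.

The matrix $B=\int\zeta\mathcal B\,dt$ is symmetric, and $\|\E B\|_{\rm op}\lesssim r\tau$. Its derivatives are
\[
\partial_lB_{jk}=a_l\psi_j\psi_k\int\zeta\big[G_{jkl}(U)e^{-i(\omega_j+\omega_k+\omega_l)t}-c_3\one_{j=-l}u_{-k}-c_3\one_{k=-l}u_{-j}\big]dt.
\]
By \eqref{G2}, it remains to show that $\sup_{|f|=1}\sum_l|(\partial_lB)f|^2\prec r^{1-}\tau$. There are three contributions.

The term with $\one_{k=-l}$ gives $\lesssim\tau^2\max_la_l^2\sum_j|u_j|^2\prec r\tau^2$.

Next take the rows $j\ne-l$ of the first term. The function $\sum_kG_{jkl}(U)\psi_kf_ke^{-i\omega_kt}$ depends on $j,l$ only through their signs. By the dual of \eqref{c2}, its $L^2(J)$ norm is $\prec\tau^{1/2}r^{0-}$, uniformly in $f$. Now \eqref{c4} gives the required bound.

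Finally, the rows $j=-l$ of the first two terms give at most a constant times
\begin{equation}\label{row}
\nu_r^2\sum_k\Big|\int\zeta\big[G_{k,1,-1}(U)e^{-i\omega_kt}-c_3u_{-k}\big]dt\Big|^2.
\end{equation}
For each sign of $k$, the function $\Phi=G_{k,1,-1}$ satisfies \eqref{hyp}. Indeed $\nabla^2\Phi=0$ if $\alpha=2$. If $\alpha>2$, then $\nu_r^2\,\E|U|^{2\alpha-6}\lesssim\nu_r^{2\alpha-4}\lesssim1$, because $U$ is a complex Gaussian. By rotation invariance,
\[
\Phi(U)=\Phi^\perp+c_3\sum_{l:\ lk<0}u_le^{-i\omega_lt}.
\]
Lemma \ref{lemvec} handles $\Phi^\perp$. The term $l=-k$ cancels $c_3u_{-k}$ in \eqref{row}. The remaining terms form a Gaussian vector in $\ell^2_k$, whose second moment is $\lesssim r^{1-}\tau$ by \eqref{c4}.
\end{proof}

\subsection{Time increments}
For $0<s\le1$ let $I_s=[-T+s,T-s]$ and $U_\pm=U(t\pm s,r)$. Define
\begin{gather*}
\Phi_s(t,r)=F(U_+)-F(U_-)-DF(U)(U_+-U_-),\\
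\mathcal D(s)=\int_0^1r^{-5/8}\|\one_{I_s}\Phi_s(\cdot,r)\Psi_r\|_{-b}\,dr.
\end{gather*}

\begin{proposition}\label{propD}
We have $\mathcal D(s)\prec s^{\frac13-}$.
\end{proposition}

\begin{proof}
Write $s=h^2$. By \eqref{trace}, the radii $r\le h^2$ contribute $\prec h^{3/4}$. For $r>h^2$ put
\[
m=\min(r,h),\quad\varrho=(m/r)^{1/2},\quad\tau=m^{5/12}\ge s,\quad\mathfrak e=m^{7/24}+(r/\tau)^{1/2}.
\]
We claim that
\begin{equation}\label{claim}
\|\one_{I_s}\Phi_s(\cdot,r)\Psi_r\|_{-b}\prec m^{0-}\varrho^2\mathfrak e.
\end{equation}
This suffices, since
\[
\int_0^hr^{-\frac58+\frac7{24}}dr+\int_h^1r^{-\frac58}\,\frac hr\big(h^{\frac7{24}}+r^{\frac12}h^{-\frac5{24}}\big)dr\lesssim h^{2/3}.
\]

Let $Y=(U,\varrho^{-1}(U_+-U),\varrho^{-1}(U_--U))$ and $Q(z,z')=F(z+z')-F(z)-DF(z)z'$. Then $\Phi_s=\varrho^2\Phi(Y)$, where
\[
\Phi(z,z_1,z_2)=\varrho^{-2}\big[Q(z,\varrho z_1)-Q(z,\varrho z_2)\big].
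\]
By Taylor's formula, $\Phi$ and its derivatives of order at most two have polynomial growth uniformly in $\varrho$, with one exception. The second derivatives in $z$ carry an extra factor $|z|^{\alpha-3}$, because
\[
|D^2F(z+z')-D^2F(z)-D^3F(z)z'|\lesssim|z'|^2|z|^{\alpha-3}.
\]
(Treat $|z'|\le|z|/2$ and $|z'|>|z|/2$ separately. The left side vanishes if $\alpha=2$.)

Split $I_s$ into $O(1/\tau)$ intervals $J$ of length at most $\tau$. On each, let $Y^\lin$ be formed from $v^\lin$. By \eqref{holder} and \eqref{sup}, both $Y$ and $Y^\lin$ have suprema $\prec m^{0-}$. Lemma \ref{lemB} gives $\|Y-Y^\lin\|_{L^2(J)}\prec m^{0-}\tau^{1/2}\mathfrak e$; here we use \eqref{B2} if $h\le r$, and only \eqref{B1} if $h>r$. By \eqref{trace} we may therefore replace $Y$ by $Y^\lin$ in \eqref{claim}. Modulations larger than $1/r$ contribute $\prec m^{0-}\varrho^2r^{1/2}$, by Lemma \ref{lemX}.

For the Gaussian process, $Y^\lin$ satisfies \eqref{coef}, since $|e^{i\omega_ls}-1|\lesssim\min(1,|l|h)^2$. Condition \eqref{hyp} holds as in the previous proof: the singular derivatives are weighted by $\nu_r^2$, and $|U|^{2\alpha-6}$ has a finite moment of some order larger than one when $\alpha>2$.

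We check that $\Phi^\perp=\Phi(Y^\lin)$. By rotation invariance, $\E\Phi_s=0$ and $\E\partial_l\Phi_s=0$ for $l<0$. For $l>0$, put $\delta=U_+-U_-$. In $\E\partial_l\Phi_s$ the terms $\pm c_1\partial_l\delta$ cancel. Gaussian integration by parts then leaves
\[
\E\partial_l\Phi_s=-(\partial_lU)\,\E\big[\partial^2F(U)\delta+\partial\bar\partial F(U)\bar\delta\,\big]=-2c_3(\partial_lU)\re\E[\delta\bar U].
\]
This is zero, because $\E[\delta\bar U]=-2i\sum_{n\le N}r^{-1}\psi_n(r)^2z_n^{-2}\sin\omega_ns$ is purely imaginary.

Apply Lemma \ref{lemvec} with $\zeta=\one_Je^{i\xi t}$ and sum over $J$. For each modulation $\xi$ this bounds the $\ell^2$ norm in the frequency by $m^{0-}\varrho^2(r/\tau)^{1/2}$. Integrating the square against $\jb\xi^{-2b}$ over $|\xi|\le1/r$ proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{thm2}: convergence beyond the cubic power}

\subsection{The linearized equation}
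The linearization of \eqref{Ek} at $v$ is $iw_t=\mathcal Lw$, where
\[
\mathcal Lw=Aw+\theta^\kappa w+P_N\big(\one_{r>\kappa}qDF(U)w\big)=\omega w+\int_\kappa^1q\,(X_r+S_r)w\,dr.
\]
The operator $\mathcal L$ is symmetric for $(\cdot,\cdot)$. The term $S_r$ has size one, and $q$ is not integrable. However, $S_rw$ depends on $w$ only through $(M_rv,w)$, which we now express by time increments.

\begin{lemma}\label{lemk}
For $0<r\le1$ there is a real function $k_r$ on $(0,1)$ such that
\begin{gather*}
\Big|\psi_n(r)^2-\int_0^12k_r(s)\sin(sz_n^2)\,ds\Big|\lesssim r^{3/4}+\one_{n>r^{-5/4}},\\
\int_0^1|k_r(s)|s^a\,ds\lesssim r^{\frac{9a}4-\frac18-}\qquad(0\le a\le\tfrac13).
\end{gather*}
\end{lemma}

\begin{proof}
Let $K=r^{-5/4}$. Let $p(\sigma)$ be the odd continuous function which equals $2\sin^2(r\sqrt\sigma)$ on $[0,\pi^2K^2]$, is affine on $[\pi^2K^2,2\pi^2K^2]$, and vanishes beyond. Then $\|p\|_{L^2}\lesssim K$ and $\|p'\|_{L^2}\lesssim r^{1-}$. So $p(\sigma)=\int_0^\infty2k_r(s)\sin(s\sigma)\,ds$, with $\|k_r\|_{L^2}\lesssim K$ and $\|sk_r\|_{L^2}\lesssim r^{1-}$. Cauchy--Schwarz gives $\int_1^\infty|k_r|\lesssim r^{1-}$, which proves the first claim. For the second, use Cauchy--Schwarz on either side of $s=r^{9/4}$.
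\end{proof}

Put $\delta_sv=v(\cdot+s)-v(\cdot-s)$ and $E_s=i\delta_sv-2\sin(sA)v$. Define
\begin{align*}
\Upsilon(s)&=\mathcal D(s)+\|E_s\|_{L^2(I_s;L^2)}+s^{1/2}\sup_I\|v\|,\\
\Theta(r)&=r^{3/4}\sup_I\|v\|+\sup_I\|P_{>r^{-5/4}}v\|+\int_0^1|k_r(s)|\Upsilon(s)\,ds,\\
\mathfrak n(r;v)&=q(r)\Big(\|\one_IX_r\one_I\|_{X^b\to X^{-b}}+r^{-1}\Theta(r)\sup_I\|M_rv\|\Big),
\end{align*}
and $\N(v)=1+\int_0^1\mathfrak n(r;v)\,dr$. These are functions of $v|_I$, given by formulas that do not involve $\kappa$.

By Proposition \ref{propD} and \eqref{duh}, $\Upsilon(s)\prec s^{\frac13-}$. So $\Theta(r)\prec r^{\frac58-}$ by Lemma \ref{lemk}. With Proposition \ref{propX} we get $\mathfrak n\prec q\,r^{\frac18-}$. We now fix $\eps$ so small that
\begin{equation}\label{nmom}
\mathfrak n(r;v)\prec r^{-1+\eta/2}.
\end{equation}
This is the step that requires $\alpha<\frac94$.

We also need a crude continuity bound. Suppose that $v,v'$ take values in the range of $P_N$ and $\Lambda(v),\Lambda(v')\le\Lambda$. Let $\delta=\sup_I\|v-v'\|$. By \eqref{interp}, $|U-U'|\lesssim\Lambda(\delta/r)^{1/4}$. By \eqref{trace}, the change in $\mathcal D(s)$ is then $\lesssim\Lambda^C\delta^{1/4}\int_0^1r^{-7/8}dr$, uniformly in $s$. The other terms are estimated directly, and we obtain
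\begin{equation}\label{ncont}
|\mathfrak n(r;v)-\mathfrak n(r;v')|\lesssim r^{-5}\Lambda^C\delta^{1/4}.
\end{equation}
Note also that $\|M_rv\|^2\lesssim(M_rv,v)\lesssim\Lambda^2r$.

\begin{proposition}\label{proplin}
Let $v$ solve \eqref{Ek}, with $\Lambda=\Lambda(v)\le N^{1/4}$. Put $\N=\N(v)$ and $\kappa_*=\max(\kappa,N^{-2})$. Suppose that $iw_t=\mathcal Lw+f$ on $I$, where $w(0)=0$, $f=P_Nf$ and $f$ is supported in $I$. Then
\[
\sup_I\|w\|\le\Lambda e^{C\N^{1/\eps}}\big(\|f\|_{-b}+\kappa_*^{-3/4}\mathfrak B\big),\qquad\mathfrak B=\sup_{0<s\le1}\int_{I_s}|(\delta_sv,f)|\,dt.
\]
\end{proposition}

\begin{proof}
We treat $t\ge0$. Let $W(t)=\sup_{[0,t]}\|w\|+\|\one_{[0,t]}w\|_b$. By \eqref{Ek},
\[
i\partial_t\delta_sv=\mathcal L\delta_sv+R_s,\qquad R_s=\int_\kappa^1r^{1/2}q\,\Phi_s(t,r)\Psi_r\,dr.
\]
Since $\mathcal L$ is symmetric,
\[
\frac d{dt}(i\delta_sv,w)=(R_s,w)-(\delta_sv,f).
\]
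Therefore $|(i\delta_sv,w)(t)|\lesssim\mathcal D(s)W(t)+\mathfrak B$ for $t\in I_s$. On $I\setminus I_s$, which has measure $2s$, we use instead $|(\sin(sA)v,w)|\le\|v\|\|w\|$. Altogether
\[
\|(\sin(sA)v,w)\|_{L^2(0,t)}\lesssim\Upsilon(s)W(t)+\mathfrak B.
\]
Lemma \ref{lemk} now gives $\|(M_rv,w)\|_{L^2(0,t)}\lesssim\Theta(r)W(t)+r^{-\frac18-}\mathfrak B$. Consequently
\begin{equation}\label{shear}
\Big\|\int_{\kappa_*}^1qS_rw\,dr\Big\|_{L^2((0,t);L^2)}\lesssim\N W(t)+\Lambda\kappa_*^{-3/4}\mathfrak B.
\end{equation}

The radii $\kappa\le r\le N^{-2}$, if there are any, give an operator on $L^2$ of norm $\lesssim\Lambda^\alpha\int_0^{N^{-2}}qr^2N^3dr\lesssim1$. The terms $X_r$ with $r\ge\kappa_*$ give an operator from $X^b$ to $X^{-b}$ of norm $\lesssim\N$.

Let $J=[t_i,t_{i+1}]$. We use \eqref{local}, \eqref{shear} and the Sobolev bound $\|\one_Jg\|_{-b}\lesssim|J|^b\|g\|_{L^2_tL^2}$ to get
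\begin{align*}
\sup_J\|w\|+|J|^{-\eps}\|\one_Jw\|_b&\lesssim W(t_i)+\N\|\one_Jw\|_b+|J|^b\N W(t_{i+1})\\
&\quad+\|f\|_{-b}+\Lambda\kappa_*^{-3/4}\mathfrak B.
\end{align*}
Take $|J|=c\N^{-1/\eps}$. Then $W(t_{i+1})\lesssim W(t_i)+\|f\|_{-b}+\Lambda\kappa_*^{-3/4}\mathfrak B$, and iteration finishes the proof.
\end{proof}

Applying the proposition to $\one_{[-t,t]}f$ gives the corresponding bound on $[-t,t]$. We use this in the continuity arguments below.

\subsection{Convergence}
Write $v_N^\kappa$ for the solution of \eqref{Ek}. Let $N\le N'\le2N$ with $N$ large. We show that for every $p$
\begin{equation}\label{main}
\mathbb P_L\Big(\sup_I\|v^0_{N'}-v^0_N\|>N^{-1/1000}\Big)\lesssim_{p,L}(\log N)^{-p}.
\end{equation}

Put $\kappa_0=N^{-1/100}$, $\kappa_i=\kappa_0(1-iN^{-50})$ for $0\le i\le N^{50}$, $\ell=N^{-10^{-5}}$ and $R=(\log N)^{\eps/2}$. Fix a small $\eps'>0$. We use \eqref{meas}, Lemma \ref{lemprob}, \eqref{nmom} and Chebyshev's inequality with large moments. Outside a set of measure $O((\log N)^{-p})$, we have for all $i$
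\begin{equation}\label{event}
\Lambda(v_N^{\kappa_i})\le N^{\eps'},\qquad\int_0^\ell\mathfrak n(r;v_N^{\kappa_i})\,dr\le1,\qquad\N(v_N^{\kappa_0})\le R,
\end{equation}
and the same for $N'$. Only the first two conditions need a union bound over $i$, and their failure probabilities decay faster than any power of $N$. Note that $e^{C(R+2)^{1/\eps}}\le N^{\eps'}$.

\emph{Step 1: removing the cutoff.} We claim that $\N(v_N^{\kappa_i})\le R+2$ for all $i$, and that
\begin{equation}\label{chain}
\sup_I\|v_N^{\kappa_{i+1}}-v_N^{\kappa_i}\|\le N^{C\eps'}\int_{\kappa_{i+1}}^{\kappa_i}r^{-7/8}dr,
\end{equation}
with $C$ independent of $i$ and $\eps'$. We argue by induction. Suppose that $v=v_N^\kappa$, $\kappa=\kappa_i$, satisfies $\N(v)\le R+2$. Let $\kappa'=\kappa_{i+1}$, $v'=v_N^{\kappa'}$ and $w=v'-v$. Then $iw_t=\mathcal Lw+f_1+f_2$, with
\begin{align*}
f_1&=\int_\kappa^1r^{1/2}q\,Q(U,U'-U)\Psi_r\,dr,\\
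f_2&=\int_{\kappa'}^\kappa q\big[r^{1/2}F(U')\Psi_r-c_1M_rv'\big]dr.
\end{align*}
Since $|U'-U|\lesssim N\|w\|$ and $\|\Psi_r\|\lesssim N^{1/2}$, we have $\|f_1\|\lesssim N^{5/2+C\eps'}\|w\|^2$. For $f_2$ we use \eqref{trace}, the bound $|\delta_sv(t,r)|\lesssim\Lambda r^{1/2}$, and $|(\delta_sv,M_rv')|\lesssim\Lambda^2r$. They give
\[
\|\one_If_2\|_{-b}\lesssim N^{C\eps'}\int_{\kappa'}^\kappa r^{-5/8}dr,\qquad|(\delta_sv,f_2)|\lesssim N^{C\eps'}\int_{\kappa'}^\kappa r^{-1/8}dr\quad\text{on }I_s.
\]
We have $\kappa_*\ge r$ in these integrals, and $\kappa_*\ge N^{-2}$. So Proposition \ref{proplin} yields
\[
\sup_{[-t,t]}\|w\|\le N^{C\eps'}\Big(\int_{\kappa'}^\kappa r^{-7/8}dr+N^4\sup_{[-t,t]}\|w\|^2\Big).
\]
The integral is $O(N^{-6})$, so continuity in $t$ gives \eqref{chain}.

Summing \eqref{chain} over the steps so far,
\begin{equation}\label{sumchain}
\sup_I\|v'-v_N^{\kappa_0}\|\le8N^{C\eps'}\kappa_0^{1/8}\le N^{-1/900}.
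\end{equation}
Use \eqref{ncont} for $r\ge\ell$ and \eqref{event} for $r<\ell$. This gives
\[
\N(v')\le R+1+\ell^{-5}N^{C\eps'}N^{-1/3600}\le R+2,
\]
which closes the induction. Thus \eqref{sumchain} holds for $v'=v_N^0$. The same argument applies with $N'$ in place of $N$.

\emph{Step 2: changing $N$.} Let $v=v_N^{\kappa_0}$, $v'=v_{N'}^{\kappa_0}$ and $w=P_Nv'-v$. Primes denote the objects associated with $N'$. Then $w(0)=0$ and $iw_t=\mathcal Lw+f$, where
\[
f=(\theta'^{\kappa_0}-\theta^{\kappa_0})P_Nv'+P_N\one_{r>\kappa_0}\big[\F(v')-\F(v)-qDF(U)w\big].
\]
We have $|c_1'-c_1|\lesssim|\nu_r'^2-\nu_r^2|\lesssim\min(1,(Nr)^{-1})\le(Nr)^{-1/4}$. Hence $|\theta_n'^{\kappa_0}-\theta_n^{\kappa_0}|\lesssim N^{-1/4}n^{3/8}$, and the first term of $f$ has norm $\lesssim N^{-1/4+\eps'}$.

For $r>\kappa_0$, the bracket is $\lesssim\kappa_0^{-2}N^{C\eps'}(|w|^2+|P_{>N}v'|)$ pointwise. Moreover $\||w|^2\|\lesssim N^{\eps'}\|w\|^{3/2}$, as in \eqref{interp}. Proposition \ref{proplin} gives
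\[
\sup_{[-t,t]}\|w\|\le\kappa_0^{-3}N^{C\eps'}\Big(N^{-1/4}+\sup_{[-t,t]}\|w\|^{3/2}\Big).
\]
By continuity, $\sup_I\|w\|\le N^{-1/5}$. Together with Step 1 and $\|P_{>N}v'\|\le N^{-1/2+\eps'}$, this proves \eqref{main}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{main} and Borel--Cantelli, $v_N^0$ converges in $C(I;L^2)$ along dyadic $N$, almost surely and at a polynomial rate. By \eqref{main} again, the full sequence converges in probability. For $\beta'<\frac12$ we have almost surely $\sup_I\|v_N^0\|_{H^{\beta'}}\lesssim\Lambda(v_N^0)=N^{o(1)}$. Interpolating this with \eqref{main} gives the same conclusions in $C(I;H^\beta)$ for every $\beta<\frac12$. The limit is identified in the next section.
\end{proof}

\section{The limiting flow}

We are in the setting of either theorem. By invariance and \eqref{meas}, $u_N$ is bounded in $L^{\alpha+2}(\mathbb P_L\times I\times B_d)$. It converges to $u$ in measure on this space. By Vitali's theorem, $F(u_N)\to F(u)$ in $L^1(\mathbb P_L\times I\times B_d)$. Each $e_n$ is bounded, so we may pass to the limit in the Duhamel formula for each coefficient. Thus $u$ is almost surely a solution of \eqref{nls}. This completes the proofs of both theorems.

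\begin{proof}[Proof of Corollary \ref{cor}]
Write $\mathcal T^N_t\phi=u_N(t)$. The measures $\mu_G^{(N,0)}$ converge to $\mu_G$ in total variation, and $\mathcal T_t^N\to\mathcal T_t$ in probability. Under $\mu_G^{(N,0)}$, the variables $\mathcal T^N_t\phi$ and $P_N\phi$ have the same law. Letting $N\to\infty$ shows that $\mathcal T_t$ preserves $\mu_G$.

For two maps put $\mathsf d(\mathcal S,\mathcal S')=\int\min(1,\|\mathcal S\phi-\mathcal S'\phi\|)\,d\mu_G$. For $M\le N$,
\begin{align*}
\mathsf d(\mathcal T_t\mathcal T_{t'},\mathcal T_{t+t'})&\le\mathsf d(\mathcal T_t\mathcal T_{t'},\mathcal T^M_t\mathcal T_{t'})+\mathsf d(\mathcal T^M_t\mathcal T_{t'},\mathcal T^M_t\mathcal T^N_{t'})\\
&\quad+\mathsf d(\mathcal T^M_t\mathcal T^N_{t'},\mathcal T^N_t\mathcal T^N_{t'})+\mathsf d(\mathcal T^N_{t+t'},\mathcal T_{t+t'}).
\end{align*}
Let $N\to\infty$. The fourth term tends to zero, and so does the second, because $\mathcal T^M_t$ is continuous. By invariance, the first term equals $\mathsf d(\mathcal T_t,\mathcal T_t^M)$, and the third converges to the same number. Now let $M\to\infty$.
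\end{proof}

\begin{remark}\label{rem}
The cases $d=3$, $\frac94\le\alpha<4$ and $d\ge4$, $\frac2{d-2}\le\alpha<\frac4{d-2}$ are left open. The value $\frac94$ reflects two losses in our argument: Lemma \ref{lemB} uses no cancellation between the nonlinearity and its mean, and the kernel in Lemma \ref{lemk} oscillates.

Heuristically, square root cancellation over times of order one would give $X_r$ the size $r^{1/2}$. This is integrable against $q$ when $\alpha<\frac3{d-2}$. We regard that as the natural range for convergence, in line with the threshold proposed in \cite{BCST} for the cubic equation with rough data. We have not proved it.
\end{remark}

\end{document}
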